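\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gu}{G_{\mathrm u}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{\bf The Haagerup property for central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
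We show that the Haagerup property passes neither to central extensions nor to quotients by central subgroups. This answers both directions of a question of Cherix, Cowling, Jolissaint, Julg and Valette, with finitely generated examples. We also construct a finitely generated central extension by $\Z$ of a group with the Haagerup property which does not embed coarsely into a Hilbert space. In the positive direction, we prove that the quotient of a finitely generated group with the Haagerup property by its whole centre has the Haagerup property. The tools are a fibrewise analogue of the Haagerup trick and an invariant percolation on the free group whose clusters avoid a random list of words.
\end{abstract}

\maketitle

\section{Introduction}

The Haagerup property of a discrete group can be expressed geometrically, through proper isometric actions on Hilbert spaces, or analytically, through approximations of the identity on its von Neumann algebra \cite{book,choda}. It is inherited by subgroups, and by extensions in which the quotient is amenable. Amenable \emph{kernels} behave differently. For a free subgroup $\F_2$ of finite index in $SL_2(\Z)$, the group $\Z^2\rtimes\F_2$ lacks the Haagerup property although $\F_2$ has it. The same group is a quotient, with abelian kernel, of $\Z^2\wr\F_2$, which has the Haagerup property by a theorem of Cornulier, Stalder and Valette \cite{CSV}. In both cases the conjugation action on the kernel is far from trivial.

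This leaves the central case, which is among the open problems in the monograph of Cherix, Cowling, Jolissaint, Julg and Valette \cite[Section 7.3.3]{book}:
\begin{quote}
If $Z$ is a central subgroup of $G$, is the Haagerup property of $G$ equivalent to that of $G/Z$?
\end{quote}
For connected Lie groups the answer is positive, by the classification in \cite[Chapter 4]{book}. There is a parallel problem for coarse embeddability into Hilbert space. Dadarlat and Guentner \cite{DG} raised the question of its stability under extensions, which was open already for central extensions by $\Z$. Arzhantseva and Tessera \cite{AT} gave a counterexample for general extensions, but their kernel is not central. To our knowledge both central problems have remained open.

Central extensions have a natural groupoid description. The algebra $C^*_r(G)$ is the reduced $C^*$-algebra of a twist over the group bundle $\widehat Z\times G/Z$. Kwa\'sniewski, Li and Skalski \cite{KLS} developed a Haagerup trick for twisted groupoids, which produces an untwisted positive-definite multiplier by pairing a section with the adjoint of another. They deduced that the Haagerup property relative to the unit space, modelled on \cite{DR}, does not depend on the twist. We use their result in Corollary \ref{E}. A similar cancellation of the twist appears in our study of the absolute property, for which the twist turns out to be decisive.

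Our first two results answer the question from \cite{book} in both directions (see Theorems \ref{thm:rigid} and \ref{thm:universal}).

\begin{thmx}\label{A}
There is a central extension
$$1\to\Z\to G_1\to\Z^2\wr\F_2\to1$$
such that $G_1$ is finitely generated and the pair $(G_1,\Z)$ has relative property~(T). Thus $G_1/\Z$ has the Haagerup property and $G_1$ does not.
\end{thmx}

\begin{thmx}\label{B}
There is a finitely generated group $G_2$ with the Haagerup property and a central subgroup $Z_0\subseteq G_2$ such that $G_2/Z_0\cong G_1$. In particular $G_2/Z_0$ does not have the Haagerup property.
\end{thmx}

The subgroup $Z_0$ is smaller than the centre of $G_2$, and this is unavoidable (see Theorem \ref{thm:centre}).

\begin{thmx}\label{C}
If a finitely generated group $G$ has the Haagerup property, then so does its quotient $G/Z(G)$ by the centre.
\end{thmx}

The method behind Theorem \ref{A} also settles the coarse problem (see Theorem \ref{thm:coarse}).

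\begin{thmx}\label{D}
There is a finitely generated group $G_3$ with a central subgroup isomorphic to $\Z$, such that $G_3/\Z$ has the Haagerup property and $G_3$ does not embed coarsely into a Hilbert space.
\end{thmx}

For operator algebras we obtain the following. Here $E$ denotes the canonical conditional expectation onto the $C^*$-algebra of the central subgroup, and the $E$-Haagerup property is that of \cite{KLS}.

\begin{corx}\label{E}
\begin{enumerate}
\item The von Neumann algebra $L(G_1)$ is a direct integral of $\mathrm{II}_1$ factors with the Haagerup property, and $C^*_r(G_1)$ has the $E$-Haagerup property relative to $C^*(\Z)$. Nevertheless $L(G_1)$ does not have the Haagerup property.
\item The algebra $L(G_2)$ has the Haagerup property, but $C^*_r(G_2)$ does not have the $E$-Haagerup property relative to $C^*(Z_0)$.
\end{enumerate}
\end{corx}

Our groups are variants of Hall's central extensions of wreath products \cite{Hall}, and several ingredients of the proofs have predecessors. Tensoring a projective representation with its conjugate is a classical device in the study of property (T), see \cite[Section 1.7]{BHV} and \cite{NPS}. The closest earlier result is due to Chatterji, Witte Morris and Shah \cite{CWS}: if $A\subseteq H\subseteq G$, where $A$ is central in $H$ and normal in $G$, then relative property (T) for $(G/A,H/A)$ implies it for $(G,[H,H])$. An example like that of Theorem \ref{A} can also be derived from their theorem, by pulling the Heisenberg extension of $\Z^2\rtimes\F_2$ back to $\Z^2\wr\F_2$. We have not seen this consequence recorded. Our use of spectral measures on the dual of a lamp group follows Neuhauser \cite{Neu} and Chifan--Ioana \cite{CI}, and its combination with expanders in Theorem \ref{D} follows \cite{AT}.

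Theorem \ref{B} needs a different idea. The positive-definite functions on a wreath product in \cite{CSV} can be viewed as coming from random partitions of the acting group; see also \cite{MR} for the link with percolation. To lift them to a central extension, we need all differences within a cluster to lie in a set of words which is \emph{fixed in advance}. At the same time every long word must have a good chance of falling outside that set. Lemma \ref{lem:words} achieves this by an entropy increment argument.

The paper is organised as follows. Section \ref{sec:groups} fixes the conventions and introduces the groups. Section \ref{sec:trick} contains the fibrewise Haagerup trick and the proof of Theorem \ref{C}. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sec:rigid} and \ref{sec:universal}. Section \ref{sec:coarse} treats coarse embeddability, and Section \ref{sec:oa} gives the consequences for operator algebras.

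\section{Central extensions of wreath products}\label{sec:groups}

\subsection{Conventions}
All groups are countable and discrete, and all Hilbert spaces are separable. We write $[x,y]=xyx^{-1}y^{-1}$. Word metrics are left invariant and $|x|$ denotes word length.

A group has the \emph{Haagerup property} if it admits a proper function of negative type. Equivalently, it admits normalised positive-definite functions which vanish at infinity and converge pointwise to $1$. Amenable groups have this property. For these facts see \cite{book}. We also need the following result.

\begin{thm}[\cite{CSV}]\label{thm:CSV}
If $L$ and $\Gamma$ have the Haagerup property, then so does the restricted wreath product $L\wr\Gamma=(\bigoplus_\Gamma L)\rtimes\Gamma$.
\end{thm}

A pair $(G,Z)$ has \emph{relative property (T)} if there are a finite set $F\subseteq G$ and $\varepsilon>0$ such that every unitary representation of $G$ with an $(F,\varepsilon)$-invariant unit vector has a non-zero $Z$-invariant vector.

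\begin{rem}\label{rem:sums}
If $\psi$ is of negative type, then $\psi^{1/2}$ is subadditive. Suppose that $G$ is generated by a finite set $S$ and that $\psi_k$, $k\geq1$, are functions of negative type with $\psi_k\leq2^{-k}$ on $S$. Then $\psi_k(x)\leq2^{-k}|x|^2$, so $\sum_k\psi_k$ is a well-defined function of negative type.
\end{rem}

\subsection{The groups $G(\Gamma,c)$}
For a group $\Gamma$ let $\Z[\Gamma]$ be the additive group of finitely supported functions $\Gamma\to\Z$, on which $\Gamma$ acts by left translations.

\begin{defn}\label{def:G}
Let $Z$ be an abelian group and let $c:\Gamma\to Z$ be a function whose values generate $Z$. Put
$$\omega(u,v):=\sum_{s,t\in\Gamma}u(s)v(t)\,c(s^{-1}t)\in Z,\qquad u,v\in\Z[\Gamma].$$
Let $N(\Gamma,c)$ be the set $\Z[\Gamma]\times\Z[\Gamma]\times Z$ with the product
$$(u,v,z)(u',v',z'):=\big(u+u',\,v+v',\,z+z'+\omega(u,v')\big).$$
Since $\omega$ is bilinear, this is a nilpotent group of class at most two. Since $\omega$ is $\Gamma$-invariant, $\Gamma$ acts on it by $\gamma\cdot(u,v,z)=(\gamma u,\gamma v,z)$. We set
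$$G(\Gamma,c):=N(\Gamma,c)\rtimes\Gamma.$$
\end{defn}

We identify $Z$ with the subgroup of all $(0,0,z)$. It is central in $G(\Gamma,c)$, and the quotient is $\Z^2\wr\Gamma$. The elements $a_s:=(\delta_s,0,0)$ and $b_s:=(0,\delta_s,0)$ satisfy
\begin{equation}\label{eq:relations}
a_s=sa_es^{-1},\qquad b_s=sb_es^{-1},\qquad [a_s,b_t]=c(s^{-1}t)\in Z.
\end{equation}
Hence $G(\Gamma,c)$ is generated by $\Gamma$, $a_e$ and $b_e$, and it is finitely generated whenever $\Gamma$ is.

\begin{ex}\label{ex:universal}
Taking $Z=\Z[\Gamma]$ and $c(\gamma)=\delta_\gamma$ gives the \emph{universal} member of the family, which we denote by $\Gu(\Gamma)$. Any function $c:\Gamma\to Z$ as in Definition \ref{def:G} extends to a surjective homomorphism $\Z[\Gamma]\to Z$. Applying it to the third coordinate gives a surjection $\Gu(\Gamma)\to G(\Gamma,c)$ with central kernel.
\end{ex}

\begin{ex}\label{ex:quotient}
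Suppose that $c=\bar c\circ q$ for a surjective homomorphism $q:\Gamma\to Q$. Let $q_*:\Z[\Gamma]\to\Z[Q]$ be the induced map. Then $\omega(u,v)$ depends only on $q_*u$ and $q_*v$. Therefore
$$A:=\{(u,v,z):q_*u=q_*v=0\}$$
is a $\Gamma$-invariant subgroup which is \emph{central in} $N(\Gamma,c)$. The quotient
$$V:=N(\Gamma,c)/A=\Z[Q]\oplus\Z[Q]$$
is abelian, and the action of $\Gamma$ on $V$ factors through $Q$. In particular, the images of $a_s$ and $b_s$ in $V$ depend only on $q(s)$.
\end{ex}

\section{The Haagerup trick for central extensions}\label{sec:trick}

Let $A$ be a central subgroup of a group $G$, and let $\varphi$ be a positive-definite function on $G$. There are a measure $\mu$ on $\widehat A$ and normalised positive-definite functions $\varphi_\alpha$ on $G$ with
\begin{equation}\label{eq:disintegration}
\varphi(xa)=\int_{\widehat A}\alpha(a)\varphi_\alpha(x)\,d\mu(\alpha),\qquad x\in G,\ a\in A.
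\end{equation}
By uniqueness of Fourier transforms, this formula determines $\mu$, and it determines $\varphi_\alpha$ for $\mu$-almost every $\alpha$. The family $(\varphi_\alpha)$ is a section of a twist over $\widehat A\times G/A$. As in \cite{KLS}, multiplying it by its adjoint cancels the twist. The next proposition records what is retained in the process.

\begin{prop}[Fibrewise Haagerup trick]\label{prop:trick}
Let $A$ be a central subgroup of $G$ and let $\pi$ be a unitary representation of $G$ on $\Hil$. There are a unitary representation $\rho$ of $G$ on a Hilbert space $\K$, trivial on $A$, and a non-linear map $J:\Hil\to\K$ such that for all $\xi,\eta\in\Hil$ and $x,y\in G$:
\begin{enumerate}
\item $\|J\xi\|=\|\xi\|$ and $J\pi(x)\xi=\rho(x)J\xi$;
\item $\|J\xi-J\eta\|\leq\sqrt2\,\|\xi-\eta\|$;
\item $\|\pi([x,y])\xi-\xi\|\leq2\|\rho(x)J\xi-J\xi\|+2\|\rho(y)J\xi-J\xi\|$;
\item $\langle\rho(x)J\xi,J\xi\rangle=\int|\varphi_\alpha(x)|^2\,d\mu(\alpha)$, where $\mu$ and $\varphi_\alpha$ are associated by \eqref{eq:disintegration} to $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$.
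\end{enumerate}
\end{prop}

\begin{proof}
Since $\pi(A)$ commutes with $\pi(G)$, we may write
$$\Hil=\int^\oplus_{\widehat A}\Hil_\alpha\,d\lambda(\alpha),\qquad \pi=\int^\oplus_{\widehat A}\pi_\alpha\,d\lambda(\alpha),$$
where $\pi_\alpha(a)=\alpha(a)1$ for $a\in A$. Put
$$\K:=\int^\oplus_{\widehat A}\Hil_\alpha\otimes\overline{\Hil_\alpha}\,d\lambda(\alpha),\qquad\rho:=\int^\oplus_{\widehat A}\pi_\alpha\otimes\overline{\pi_\alpha}\,d\lambda(\alpha).$$
Then $\rho$ is trivial on $A$. For a vector $f$ in a Hilbert space let $j(f):=\|f\|^{-1}f\otimes\bar f$, with $j(0):=0$, and define $(J\xi)_\alpha:=j(\xi_\alpha)$.

Statement (1) is immediate. So is (4), because $d\mu=\|\xi_\alpha\|^2d\lambda$ and $\varphi_\alpha(x)=\|\xi_\alpha\|^{-2}\langle\pi_\alpha(x)\xi_\alpha,\xi_\alpha\rangle$.

For non-zero vectors $f,g$ put $t:=|\langle f,g\rangle|/(\|f\|\|g\|)\in[0,1]$. Then
\begin{align*}
\|j(f)-j(g)\|^2&=(\|f\|-\|g\|)^2+2\|f\|\|g\|(1-t^2),\\
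\min_{\theta\in\T}\|f-\theta g\|^2&=(\|f\|-\|g\|)^2+2\|f\|\|g\|(1-t).
\end{align*}
As $1-t\leq1-t^2\leq2(1-t)$, we get
\begin{equation}\label{eq:j}
\min_{\theta\in\T}\|f-\theta g\|\leq\|j(f)-j(g)\|\leq\sqrt2\,\|f-g\|.
\end{equation}
This also holds if $f$ or $g$ is zero. Integrating the second inequality gives (2).

For unitaries $U,U'$ and a vector $f$ we have $\|[U,U']f-f\|\leq2\|Uf-f\|+2\|U'f-f\|$. The commutator is unchanged when $U$ and $U'$ are multiplied by scalars in $\T$. So the first inequality in \eqref{eq:j} yields
$$\|[U,U']f-f\|\leq2\|j(Uf)-j(f)\|+2\|j(U'f)-j(f)\|.$$
Apply this in each fibre and use Minkowski's inequality to obtain (3).
\end{proof}

The first application is Theorem \ref{C}.

\begin{thm}\label{thm:centre}
Let $G$ be a finitely generated group with the Haagerup property. Then $G/Z(G)$ has the Haagerup property.
\end{thm}

\begin{proof}
Let $S$ be a finite generating set and let $k\geq1$. Choose a representation $\pi$ and a unit vector $\xi$ such that $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ vanishes at infinity and $\|\pi(s)\xi-\xi\|\leq2^{-k-3}$ for $s\in S$. Apply Proposition \ref{prop:trick} with $A=Z(G)$ and put
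$$\psi_k(x):=\|\rho(x)J\xi-J\xi\|^2.$$
This is a function of negative type on $G/Z(G)$. By (1) and (2) we have $\psi_k(s)\leq2^{-2k-5}$ for $s\in S$.

Suppose that $\psi_k(x)\leq1/16$. By (3), for every $s\in S$,
$$\|\pi([s,x])\xi-\xi\|\leq2\psi_k(s)^{1/2}+\tfrac12<1.$$
So $[s,x]$ lies in the finite set $\{y:\operatorname{Re}\varphi(y)>1/2\}$. The tuple $([s,x])_{s\in S}$ determines the inner automorphism of $x$, and hence the coset $xZ(G)$. Therefore $\psi_k>1/16$ outside a finite subset of $G/Z(G)$. By Remark \ref{rem:sums}, $\sum_k\psi_k$ is a proper function of negative type on $G/Z(G)$.
\end{proof}

When the quotient by $A$ is abelian, we can restate Proposition \ref{prop:trick} in terms of measures. Let $N$ be a group with a central subgroup $A$ such that $V=N/A$ is abelian, and let $\pi$ be a unitary representation of $N$ on $\Hil$. For $x\in N$ let $\hat x$ be the function $\chi\mapsto\chi(xA)$ on $\widehat V$. For $\xi\in\Hil$ let $\nu_\xi$ be the spectral measure of $J\xi$, so that
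$$\int_{\widehat V}\hat x\,d\nu_\xi=\langle\rho(x)J\xi,J\xi\rangle,\qquad x\in N.$$
Given countably many vectors, we fix a measure $m$ dominating their spectral measures and write
$$\zeta_\xi:=(d\nu_\xi/dm)^{1/2}\in L^2(\widehat V,m).$$
The norms below do not depend on the choice of $m$.

\begin{cor}\label{cor:measures}
In this situation, for $\xi,\eta\in\Hil$ and $x,y\in N$:
\begin{enumerate}
\item $\|(1-\hat x)\zeta_\xi\|\leq\sqrt2\,\|\pi(x)\xi-\xi\|$;
\item $\|\zeta_\xi-\zeta_\eta\|\leq\sqrt2\,\|\xi-\eta\|$;
\item $\|\pi([x,y])\xi-\xi\|\leq2\|(1-\hat x)\zeta_\xi\|+2\|(1-\hat y)\zeta_\xi\|$;
\item if $\beta$ is an automorphism of $N$ with $\beta(A)=A$, and $\langle\pi(\cdot)\eta,\eta\rangle=\langle\pi(\beta(\cdot))\xi,\xi\rangle$, then $\int\hat x\,d\nu_\eta=\int\widehat{\beta(x)}\,d\nu_\xi$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\|(1-\hat x)\zeta_\xi\|=\|\rho(x)J\xi-J\xi\|$, so (1) and (3) follow from Proposition \ref{prop:trick}.

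For (2), disintegrate $\rho$ over $\widehat V$, enlarging $m$ if necessary. Then $\zeta_\xi(\chi)=\|(J\xi)_\chi\|$. Thus $\|\zeta_\xi-\zeta_\eta\|\leq\|J\xi-J\eta\|$, and Proposition \ref{prop:trick}(2) applies.

For (4), let $(\mu,\varphi_\alpha)$ be the data associated to $\xi$ by \eqref{eq:disintegration}. By uniqueness, the data associated to $\eta$ consist of the image of $\mu$ under $\alpha\mapsto\alpha\circ\beta$, with the function $\varphi_\alpha\circ\beta$ attached to the point $\alpha\circ\beta$. Now use Proposition \ref{prop:trick}(4).
\end{proof}

\section{A central extension with rigid centre}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
Let $\Gamma$ be a finitely generated group and let $q:\Gamma\to Q$ be a surjection onto a group with property (T). Let $\bar c:Q\to\Z$ be any surjective function, and put $G:=G(\Gamma,\bar c\circ q)$. Then $(G,\Z)$ has relative property (T), and $G$ does not have the Haagerup property.
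\end{thm}

\begin{proof}
Let $S$ be a finite generating set of $\Gamma$. By property (T) there is $C>0$ such that
\begin{equation}\label{eq:T}
\sup_{p\in Q}\|\kappa(p)\zeta-\zeta\|\leq C\max_{s\in S}\|\kappa(q(s))\zeta-\zeta\|
\end{equation}
for every unitary representation $\kappa$ of $Q$ and every vector $\zeta$. Indeed, it suffices to apply the Kazhdan inequality to the component of $\zeta$ orthogonal to the invariant vectors.

Let $\pi$ be a unitary representation of $G$, and let $\xi$ be a unit vector with
$$\|\pi(x)\xi-\xi\|\leq\varepsilon\quad\text{for }x\in S\cup\{a_e,b_e\}.$$
We apply Corollary \ref{cor:measures} to the restriction of $\pi$ to $N=N(\Gamma,\bar c\circ q)$, with $A$ and $V$ as in Example \ref{ex:quotient}.

The group $Q$ acts on $\widehat V$. By Corollary \ref{cor:measures}(4), the measure $\nu_{\pi(\gamma)\xi}$ is the translate of $\nu_\xi$ by $q(\gamma)$, for every $\gamma\in\Gamma$. Let $m$ be a convex combination of all these translates, with strictly positive coefficients. It is $Q$-quasi-invariant, and the Koopman representation $\kappa$ of $Q$ on $L^2(\widehat V,m)$ satisfies
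$$\kappa(q(\gamma))\zeta_\xi=\zeta_{\pi(\gamma)\xi}.$$
Corollary \ref{cor:measures}(2) and \eqref{eq:T} therefore give
$$\|\zeta_{\pi(\gamma)\xi}-\zeta_\xi\|\leq\sqrt2\,C\varepsilon\qquad\text{for all }\gamma\in\Gamma.$$
Since $b_\gamma=\gamma b_e\gamma^{-1}$, parts (4) and (1) of the same corollary imply
$$\|(1-\hat b_\gamma)\zeta_\xi\|=\|(1-\hat b_e)\zeta_{\pi(\gamma^{-1})\xi}\|\leq\sqrt2\,\varepsilon+2\sqrt2\,C\varepsilon.$$
Also $\|(1-\hat a_e)\zeta_\xi\|\leq\sqrt2\,\varepsilon$.

By \eqref{eq:relations} and the surjectivity of $\bar c$, every element $z$ of the central subgroup $\Z$ equals $[a_e,b_\gamma]$ for some $\gamma$. So Corollary \ref{cor:measures}(3) gives
\begin{equation}\label{eq:uniform}
\sup_{z\in\Z}\|\pi(z)\xi-\xi\|\leq4\sqrt2\,(1+C)\varepsilon.
\end{equation}
Take $\varepsilon$ so small that the right-hand side is less than $1$. Then the vector of minimal norm in the closed convex hull of $\pi(\Z)\xi$ is non-zero and $\Z$-invariant. Moreover, \eqref{eq:uniform} shows that $\langle\pi(\cdot)\xi,\xi\rangle$ does not vanish at infinity, so $G$ does not have the Haagerup property.
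\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The group $SL_3(\Z)$ has property (T) and is generated by two elements. Fix a surjection $q:\F_2\to SL_3(\Z)$, and let $\bar c(p)$ be the $(1,2)$-entry of the matrix $p$. Put $G_1:=G(\F_2,\bar c\circ q)$, and apply Theorems \ref{thm:rigid} and \ref{thm:CSV}.
\end{proof}

\section{The Haagerup property for the universal extension}\label{sec:universal}

Throughout this section $\Gamma=\F_2$, with free basis $S$. We regard elements of $\Gamma$ as reduced words in the four-letter alphabet $S^{\pm}$. For a set $W$ of non-empty words let $\Av(W)\subseteq\Gamma$ be the set of reduced words which contain no element of $W$ as a subword. For a partition of $\Gamma$ we write $C(\gamma)$ for the class of $\gamma$.

\begin{lem}\label{lem:partition}
Let $W$ be a finite set of non-empty words and let $0<\delta<1$. There is a random partition of $\Gamma$, with law invariant under left translations, such that every class $C$ satisfies $C^{-1}C\subseteq\Av(W)$, and
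$$\Prob\big(s\notin C(e)\big)\leq\delta+2\sum_{w\in W}e^{-\delta|w|},\qquad s\in S.$$
\end{lem}

\begin{proof}
Mark the edges of the Cayley tree independently with probability $\delta$. Remove all marked edges. Remove also the first edge of every geodesic path which is labelled by a word of $W$ and contains no marked edge. The connected components of what remains form an invariant random partition.

No geodesic path inside a component is labelled by a word of $W$. Hence $C^{-1}C\subseteq\Av(W)$ for every component $C$.

For each $w\in W$, a given edge is the first edge of at most two geodesic paths labelled by $w$. Each of these has no marked edge with probability $(1-\delta)^{|w|}\leq e^{-\delta|w|}$. The estimate follows.
\end{proof}

The next lemma is the main point. It provides a random list of words which is cheap to exclude in the sense of Lemma \ref{lem:partition}, but which is likely to detect any given long word.

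\begin{lem}\label{lem:words}
For every $0<\delta<1$ there are $L\in\mathbb N$ and a random finite set $W$ of non-empty words, taking finitely many values, such that
\begin{enumerate}
\item $\sum_{w\in W}e^{-\delta|w|}\leq\delta/2$ for every value of $W$;
\item $\Prob\big(\gamma\in\Av(W)\big)\leq1/2$ for every $\gamma\in\Gamma$ with $|\gamma|\geq L$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta:=\delta/3$ and fix an integer $n\geq\eta^{-1}\log4$. Let $\ell_0:=1$. For $i=1,\dots,n$ choose a multiple $\ell_i$ of $\ell_{i-1}$ so large that
\begin{equation}\label{eq:scales}
2^{4^{\ell_{i-1}}}\big\lceil e^{\eta\ell_i}\big\rceil\leq e^{2\eta\ell_i},\qquad e^{-\eta\ell_i}\leq\frac{\delta}{2n}.
\end{equation}
Set $k_i:=\ell_i/\ell_{i-1}$ and $L:=\ell_n$.

For a non-empty set $\mathcal L$ of words of length $\ell_{i-1}$, let $\mathcal L^{k_i}$ be the set of all concatenations of $k_i$ words from $\mathcal L$. For each $i$ and each such $\mathcal L$, draw $\lceil e^{\eta\ell_i}\rceil$ words from $\mathcal L^{k_i}$, uniformly and independently. Let $W$ be the set of all words drawn.

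There are at most $2^{4^{\ell_{i-1}}}$ choices of $\mathcal L$ at stage $i$. So by \eqref{eq:scales} at most $e^{2\eta\ell_i}$ words are drawn at that stage, and each has length $\ell_i$. Therefore
$$\sum_{w\in W}e^{-\delta|w|}\leq\sum_{i=1}^ne^{2\eta\ell_i}e^{-3\eta\ell_i}\leq\delta/2,$$
which is (1).

Now fix $\gamma$ with $|\gamma|\geq L$. For $0\leq i\leq n$ let $\mathcal L_i$ be the non-empty set of subwords of $\gamma$ of length $\ell_i$, and put
$$h_i:=\ell_i^{-1}\log|\mathcal L_i|.$$
We have $\mathcal L_i\subseteq\mathcal L_{i-1}^{k_i}$, so $\log4\geq h_0\geq h_1\geq\dots\geq h_n\geq0$. By the choice of $n$ there is $i\geq1$ with $h_{i-1}-h_i\leq\eta$. For this $i$, a uniformly random word from $\mathcal L_{i-1}^{k_i}$ is a subword of $\gamma$ with probability
$$\frac{|\mathcal L_i|}{|\mathcal L_{i-1}|^{k_i}}=e^{-(h_{i-1}-h_i)\ell_i}\geq e^{-\eta\ell_i}.$$
The set $\mathcal L_{i-1}$ is one of those for which we drew $\lceil e^{\eta\ell_i}\rceil$ independent words. The probability that none of them is a subword of $\gamma$ is at most $e^{-1}<1/2$. This proves (2).
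\end{proof}

We write the elements of $\Gu(\Gamma)$ as $x=(u,v,z)\gamma$, with $u,v,z\in\Z[\Gamma]$ and $\gamma\in\Gamma$. Let $B_R$ be the set of those $x$ for which
$$\supp u\cup\supp v\cup\supp z\cup\{\gamma\}$$
is contained in the ball of radius $R$ in $\Gamma$. These sets are infinite, because the values of $u$, $v$ and $z$ are unrestricted.

\begin{prop}\label{prop:pd}
For every $0<\delta<1$ there are $R\in\mathbb N$ and a positive-definite function $\varphi:\Gu(\Gamma)\to[0,1]$ such that
$$\varphi(e)=\varphi(a_e)=\varphi(b_e)=1,\qquad\varphi(s)\geq1-2\delta\quad(s\in S),$$
and $\varphi\leq1/2$ outside $B_R$.
\end{prop}

\begin{proof}
Take $L$ and the random set $W$ from Lemma \ref{lem:words}, and put $R:=L$. First fix a value of $W$, and consider the random partition from Lemma \ref{lem:partition}. For a class $C$ define
$$N_C:=\{(u,v,z):\supp u,\ \supp v\subseteq C,\ \ \supp z\subseteq\Av(W)\}.$$
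If $u$ and $v$ are supported in $C$, then $\omega(u,v)$ is supported in $C^{-1}C\subseteq\Av(W)$. Hence $N_C$ is a \emph{subgroup}. Since $\Gamma$ acts trivially on the third coordinate, $\gamma N_C\gamma^{-1}=N_{\gamma C}$.

Write elements of $\Gu(\Gamma)$ as $n\gamma$ with $n=(u,v,z)$. Each realisation of the partition defines an equivalence relation on $\Gu(\Gamma)$ by
$$n\gamma\sim n'\gamma'\iff C(\gamma)=C(\gamma')\ \text{ and }\ nN_{C(\gamma)}=n'N_{C(\gamma)}.$$
The indicator function of an equivalence relation is a positive-definite kernel. So the kernel $(x,x')\mapsto\Prob(x\sim x')$ is positive-definite.

This kernel is left invariant. Indeed, left multiplication by $(u,v,z)$ preserves each relation $\sim$. Left multiplication by $\gamma\in\Gamma$ carries the relation of a partition to the relation of the translated partition, and the law of the partition is invariant. Consequently
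$$\varphi_W(n\gamma):=\Prob(e\sim n\gamma)=\Prob\big(\gamma\in C(e),\ n\in N_{C(e)}\big)$$
is a positive-definite function on $\Gu(\Gamma)$. It equals $1$ at $e$, $a_e$ and $b_e$. By Lemmas \ref{lem:partition} and \ref{lem:words}(1), it is at least $1-2\delta$ on $S$.

Let $\varphi$ be the average of $\varphi_W$ over $W$. Let $x=(u,v,z)\gamma\notin B_R$, and choose
$$t\in\supp u\cup\supp v\cup\supp z\cup\{\gamma\}\quad\text{with }|t|>R.$$
We always have $C(e)\subseteq\Av(W)$. So $\varphi_W(x)=0$ unless $t\in\Av(W)$. Lemma \ref{lem:words}(2) now gives $\varphi(x)\leq1/2$.
\end{proof}

\begin{thm}\label{thm:universal}
The finitely generated group $\Gu(\F_2)$ has the Haagerup property.
\end{thm}

\begin{proof}
For $k\geq1$ apply Proposition \ref{prop:pd} with $\delta=2^{-k-1}$, obtaining $\varphi_k$ and $R_k$. By Remark \ref{rem:sums},
$$\psi:=\sum_k(1-\varphi_k)$$
is a function of negative type. It is at least $k/2$ outside $B_{\max(R_1,\dots,R_k)}$. Thus every sublevel set of $\psi$ is contained in some $B_R$.

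It remains to find a function of negative type which is proper on each $B_R$. Since $\Gamma$ is residually finite, for every $R\geq1$ there is a surjection $q_R:\Gamma\to Q_R$ onto a finite group which is injective on the ball of radius $R$. The formula
$$(u,v,z)\gamma\longmapsto(q_{R*}u,\,q_{R*}v,\,q_{R*}z)\,q_R(\gamma)$$
defines a homomorphism $\Gu(\Gamma)\to\Gu(Q_R)$, which is injective on $B_R$. The group $\Gu(Q_R)$ is virtually nilpotent, so it admits a proper function of negative type. Let $\psi_R$ be its pull-back to $\Gu(\Gamma)$, scaled so that $\psi_R\leq2^{-R}$ on $S\cup\{a_e,b_e\}$. Then $\psi_R$ is proper on $B_R$.

By Remark \ref{rem:sums} again, $\psi+\sum_R\psi_R$ is a function of negative type. Its sublevel sets are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $G_2:=\Gu(\F_2)$, and let $Z_0$ be the kernel of the surjection $G_2\to G_1$ from Example \ref{ex:universal}. Apply Theorems \ref{thm:universal} and \ref{A}.
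\end{proof}

\begin{rem}
We have obtained two successive central extensions
$$G_2\longrightarrow G_1\longrightarrow\Z^2\wr\F_2,$$
in which the outer groups have the Haagerup property and the middle one does not. The kernel $Z_0$ has infinite rank. We do not know whether Theorem \ref{B} can hold with a finitely generated central subgroup.
\end{rem}

\section{Central extensions and coarse embeddability}\label{sec:coarse}

A map $F$ from a finitely generated group to a Hilbert space is a \emph{coarse embedding} if it is Lipschitz and $\|F(x)-F(y)\|\geq\tau(d(x,y))$ for some function $\tau\geq0$ tending to infinity.

An \emph{expander} is a sequence of finite connected graphs $\Theta_n$ of bounded degree, with $|\Theta_n|\to\infty$ and a uniform spectral gap. There is then a constant $K$ such that every map $f$ from the vertices of $\Theta_n$ to a Hilbert space satisfies
\begin{equation}\label{eq:poincare}
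\avg_{y,y'\in\Theta_n}\|f(y)-f(y')\|^2\leq K\max_{y,y'\text{ adjacent}}\|f(y)-f(y')\|^2.
\end{equation}

We use the following output of graphical small cancellation theory. It is due to Arzhantseva and Osajda \cite{AO} and Osajda \cite{Osa}, and it is also the starting point of \cite{AT}. The group $Q$ below is presented by a labelled expander, and $H$ by suitable finite covers of it, with the induced labelling.

\begin{thm}[\cite{AO,Osa}, see also \cite{AT}]\label{thm:monsters}
There exist
\begin{itemize}
\item a group $H$ with the Haagerup property, a finite generating set $S\subseteq H$, and a surjective homomorphism $q:H\to Q$;
\item an expander $(\Theta_n)$ consisting of subgraphs of $\Cay(Q,q(S))$;
\item finite subgraphs $\widehat\Theta_n\subseteq\Cay(H,S)$ such that $q$ restricts to a covering map $\widehat\Theta_n\to\Theta_n$ for each $n$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:coarse}
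With $H$, $Q$ and $q$ as above, define $c:H\to\Z$ by $c(h):=|q(h)|$, the word length in $Q$. Then $G:=G(H,c)$ does not embed coarsely into a Hilbert space.
\end{thm}

\begin{proof}
Equip $G$ with the generating set $S\cup\{a_e,b_e\}$. Write $N=N(H,c)$, and let $z$ be the generator $1$ of the central subgroup $\Z$, written multiplicatively. Suppose that $F$ is a coarse embedding of $G$. After rescaling we may assume that it is $1$-Lipschitz.

\smallskip
\emph{Step 1: passing to a representation of $N$.}
The group $N$ is nilpotent, so it has a right-invariant mean. Let $k(x,y)$ be the mean of the bounded function
$$N\ni n\longmapsto\|F(nx)-F(ny)\|^2.$$
Then $k$ is a left $N$-invariant kernel of negative type on $G$, and
$$\tau(d(x,y))^2\leq k(x,y)\leq d(x,y)^2.$$

Fix $\varepsilon>0$ with $(48+128K)\varepsilon^2\leq1$, where $K$ is as in \eqref{eq:poincare}. By Schoenberg's theorem, $\exp(-\varepsilon^2k/2)$ is a positive-definite kernel. So there are unit vectors $\xi_x$, $x\in G$, and a unitary representation $\pi$ of $N$ on their closed span, such that
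$$\langle\xi_x,\xi_y\rangle=\exp(-\varepsilon^2k(x,y)/2),\qquad\pi(n)\xi_x=\xi_{nx}.$$
In particular $\|\xi_x-\xi_y\|\leq\varepsilon\,d(x,y)$. For $h\in H$ we have $a_hh=ha_e$ and $b_hh=hb_e$. Thus
\begin{equation}\label{eq:near}
\|\pi(a_h)\xi_h-\xi_h\|\leq\varepsilon,\quad\|\pi(b_h)\xi_h-\xi_h\|\leq\varepsilon,\quad\|\xi_{hs}-\xi_h\|\leq\varepsilon\quad(s\in S).
\end{equation}
On the other hand $d(z^rh,h)=|z^r|\to\infty$ as $r\to\infty$. Hence
\begin{equation}\label{eq:far}
\|\pi(z^r)\xi_h-\xi_h\|^2\longrightarrow2\quad\text{as }r\to\infty,\ \text{uniformly in }h\in H.
\end{equation}

\smallskip
\emph{Step 2: descending to the expander.}
Apply Corollary \ref{cor:measures} to $\pi$, with $A$ and $V$ as in Example \ref{ex:quotient}, and abbreviate $\zeta_h:=\zeta_{\xi_h}$. The function $\hat b_h$ depends only on $y=q(h)$, so we also denote it by $\hat b_y$.

Fix $n$. For $y\in\Theta_n$ let $P_y$ be its fibre in $\widehat\Theta_n$. All these fibres have the same cardinality. Define
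$$f(y):=\Big(\avg_{h\in P_y}\zeta_h^2\Big)^{1/2}\in L^2(\widehat V,m).$$
If $y$ and $y'$ are adjacent, the lifts of an edge between them give a bijection $h\mapsto h'$ from $P_y$ to $P_{y'}$, with $h$ adjacent to $h'$. The triangle inequality in $\ell^2(P_y)$, Corollary \ref{cor:measures}(2) and \eqref{eq:near} give
$$\|f(y)-f(y')\|^2\leq\avg_{h\in P_y}\|\zeta_h-\zeta_{h'}\|^2\leq2\varepsilon^2.$$
By \eqref{eq:poincare}, the average of $\|f(y)-f(y')\|^2$ over all pairs $y,y'$ is at most $2K\varepsilon^2$.

Corollary \ref{cor:measures}(1) and \eqref{eq:near} give $\|(1-\hat b_{y'})f(y')\|^2\leq2\varepsilon^2$. Therefore
$$\|(1-\hat b_{y'})f(y)\|^2\leq4\varepsilon^2+8\|f(y)-f(y')\|^2.$$
Averaging over $y$ and $y'$, we obtain
\begin{equation}\label{eq:average}
\avg_{h\in\widehat\Theta_n,\ y'\in\Theta_n}\|(1-\hat b_{y'})\zeta_h\|^2\leq(4+16K)\varepsilon^2.
\end{equation}

\smallskip
\emph{Step 3: returning to the centre.}
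For $h\in\widehat\Theta_n$ and $y'\in\Theta_n$ put $r(h,y'):=d_Q(q(h),y')$. If $q(h')=y'$, then $[a_h,b_{h'}]=z^{r(h,y')}$ by \eqref{eq:relations}. Moreover $\|(1-\hat a_h)\zeta_h\|^2\leq2\varepsilon^2$. So Corollary \ref{cor:measures}(3) and \eqref{eq:average} imply
$$\avg_{h\in\widehat\Theta_n,\ y'\in\Theta_n}\big\|\pi(z^{r(h,y')})\xi_h-\xi_h\big\|^2\leq8\cdot2\varepsilon^2+8(4+16K)\varepsilon^2\leq1.$$
Balls in $Q$ are finite and $|\Theta_n|\to\infty$. Hence, for every fixed $R$, the proportion of pairs $(h,y')$ with $r(h,y')\leq R$ tends to $0$. By \eqref{eq:far} the left-hand side tends to $2$ as $n\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $G_3$ be the group from Theorem \ref{thm:coarse}. It is finitely generated, and $G_3/\Z\cong\Z^2\wr H$ has the Haagerup property by Theorem \ref{thm:CSV}.
\end{proof}

Finitely generated groups with the Haagerup property embed coarsely into a Hilbert space. So $G_3$ is a central extension by $\Z$ of a coarsely embeddable group, and it is not itself coarsely embeddable.

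\section{Consequences for operator algebras}\label{sec:oa}

Let $Z$ be a central subgroup of $G$ and put $\Delta:=G/Z$. Choose a $2$-cocycle $\sigma:\Delta\times\Delta\to Z$ representing the extension. The Fourier transform on $Z$ gives the standard identifications (cf.\ \cite{PR})
$$C^*_r(G)\cong C^*_r(\widehat Z\times\Delta,\Sigma),\qquad L(G)\cong\int^\oplus_{\widehat Z}L(\Delta,\chi\circ\sigma)\,d\chi.$$
Here $\Sigma$ is the twist over the group bundle $\widehat Z\times\Delta$ determined by the cocycles $\chi\circ\sigma$. The expectation $E:C^*_r(G)\to C^*(Z)$ corresponds to the canonical expectation onto $C(\widehat Z)$.

By \cite[Theorem A and Section 5]{KLS}, the reduced $C^*$-algebra of a twisted \'etale groupoid has the $E$-Haagerup property if and only if the groupoid has the Haagerup property. The bundle $\widehat Z\times\Delta$ has the Haagerup property if and only if $\Delta$ does. Indeed, positive-definite functions can be restricted to one fibre, or extended constantly over the compact space $\widehat Z$. Thus
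\begin{equation}\label{eq:relative}
C^*_r(G)\text{ has the $E$-Haagerup property}\iff G/Z\text{ has the Haagerup property}.
\end{equation}
In contrast, $L(G)$ has the Haagerup property if and only if $G$ has it, see \cite{choda,Jol,BO}.

\begin{proof}[Proof of Corollary \ref{E}]
Part (2) follows from the two equivalences above and Theorem \ref{B}. In part (1), the assertions about $C^*_r(G_1)$ and $L(G_1)$ follow in the same way from Theorem \ref{A}.

It remains to consider the fibres $L(\Delta,\chi\circ\sigma)$ for $\Delta=\Z^2\wr\F_2$. Every non-trivial conjugacy class of $\Delta$ is infinite, so the fibres are $\mathrm{II}_1$ factors. By Fell absorption, a normalised positive-definite function $\varphi$ on $\Delta$ induces a normal, unital, completely positive and trace-preserving multiplier on each fibre. Its extension to $\ell^2(\Delta)$ is multiplication by $\varphi$, which is compact when $\varphi$ vanishes at infinity. Since $\Delta$ has the Haagerup property, so does every fibre.
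\end{proof}

\begin{thebibliography}{CCJJV}

\bibitem[ArO]{AO} G.\,Arzhantseva and D.\,Osajda, \emph{Graphical small cancellation groups with the Haagerup property}, arXiv:1404.6807.

\bibitem[ArT]{AT} G.\,Arzhantseva and R.\,Tessera, \emph{Admitting a coarse embedding is not preserved under group extensions}, Int. Math. Res. Not. IMRN (2019), no.\,20, 6480--6498.

\bibitem[BHV]{BHV} B.\,Bekka, P.\,de la Harpe and A.\,Valette, ``Kazhdan's property (T)'', Cambridge University Press, 2008.

\bibitem[BrO]{BO} N.\,P.\,Brown and N.\,Ozawa, ``$C^*$-algebras and finite-dimensional approximations'', American Mathematical Society, 2008.

\bibitem[CWS]{CWS} I.\,Chatterji, D.\,Witte Morris and R.\,Shah, \emph{Relative property (T) for nilpotent subgroups}, Transform. Groups \textbf{23} (2018).

\bibitem[CCJJV]{book} P.-A.\,Cherix, M.\,Cowling, P.\,Jolissaint, P.\,Julg and A.\,Valette, ``Groups with the Haagerup property. Gromov's a-T-menability'', Progress in Mathematics 197, Birkh\"auser, 2001.

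\bibitem[ChI]{CI} I.\,Chifan and A.\,Ioana, \emph{On relative property (T) and Haagerup's property}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6407--6420.

\bibitem[Cho]{choda} M.\,Choda, \emph{Group factors of the Haagerup type}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{59} (1983), 174--177.

\bibitem[CSV]{CSV} Y.\,Cornulier, Y.\,Stalder and A.\,Valette, \emph{Proper actions of wreath products and generalizations}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3159--3184.

\bibitem[DaG]{DG} M.\,Dadarlat and E.\,Guentner, \emph{Constructions preserving Hilbert space uniform embeddability of discrete groups}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3253--3275.

\bibitem[DoR]{DR} Z.\,Dong and Z.-J.\,Ruan, \emph{A Hilbert module approach to the Haagerup property}, Integr. Equ. Oper. Theory \textbf{73} (2012), 431--454.

\bibitem[Hal]{Hall} P.\,Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

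\bibitem[Jol]{Jol} P.\,Jolissaint, \emph{Haagerup approximation property for finite von Neumann algebras}, J. Operator Theory \textbf{48} (2002), 549--571.

\bibitem[KLS]{KLS} B.\,K.\,Kwa\'sniewski, K.\,Li and A.\,Skalski, \emph{The Haagerup property for twisted groupoid dynamical systems}, J. Funct. Anal. \textbf{283} (2022), 109484.

\bibitem[MuR]{MR} C.\,Mukherjee and K.\,Recke, \emph{Haagerup property and group-invariant percolation}, preprint, 2023.

\bibitem[Neu]{Neu} M.\,Neuhauser, \emph{Relative property (T) and related properties of wreath products}, Math. Z. \textbf{251} (2005), 167--177.

\bibitem[NPS]{NPS} R.\,Nicoara, S.\,Popa and R.\,Sasyk, \emph{On $\mathrm{II}_1$ factors arising from 2-cocycles of w-rigid groups}, J. Funct. Anal. \textbf{242} (2007), 230--246.

\bibitem[Osa]{Osa} D.\,Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

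\bibitem[PaR]{PR} J.\,A.\,Packer and I.\,Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\end{thebibliography}
\end{document}
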